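# The soft limit of the energy spectra in QCD jets at next-to-leading logarithmic accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angular-ordered cascades predict that the invariant hadron density $E\,dn/d^3p$ at zero momentum is independent of the cms energy and proportional to the colour charge of the primary partons. We compute the corrections to both statements, keeping all emission angles and the hadron mass. The evolution kernel is obtained through order $\alpha_s^2$ and the gluon-to-quark ratio through order $\alpha_s$. The results are explicit, contain no hadronization parameter, and have the Modified Leading Log Approximation as their leading poles. The non-perturbative assumption is that slow hadrons are produced additively by colour dipoles.

## 1 Introduction

We ask how accurately perturbative QCD predicts a scaling law for slow hadrons. Lupia [1] observed that $E\,dn/d^3p$ at particle energies of a few hundred MeV varies by only about 20% between $\sqrt s=3$ GeV and LEP-1.5. He related this to colour coherence, using an approximate solution of the Modified Leading Log Approximation (MLLA) [2] and Local Parton Hadron Duality (LPHD) [3].

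The MLLA assumes that both $\log(\sqrt s/E)$ and $\log(E/m)$ are large. The second logarithm vanishes for a hadron at rest. Gluons emitted at large angles then give corrections $(\alpha_s\log s)^n$ which the MLLA does not control. Their sum is known. In this paper we add the next series, $\alpha_s(\alpha_s\log s)^n$, and work out its consequences at zero momentum.

We write $Q=\sqrt s$, $N$ for the number of colours, and

$$\bar\alpha=\frac{N\alpha_s(Q)}{\pi},\qquad b=\frac{11N}{3}-\frac{2n_f}{3},\qquad \frac{d\bar\alpha}{d\log Q}=-\frac{b}{2N}\bar\alpha^2+\dots$$

The coupling is in the $\overline{\rm MS}$ scheme and quarks are massless. The label $A=q$ denotes $e^+e^-$ annihilation, and $A=g$ the gluon jets created by ${\rm tr}\,F^2$. The colour charges are $C_q=C_F$ and $C_g=N$.

## 2 Energy spectra at small momenta: present status

*Angular-ordered cascades.* In [1,4,5] only the single-gluon term survives at $p\to0$. The limiting density $I_0$ is therefore independent of $Q$, and $I_0^g/I_0^q=N/C_F$.

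*Leading logarithms.* Marchesini and Mueller [6] showed that the production of slow heavy-quark pairs obeys a BFKL equation. Marchesini and Onofri [7] solved it with Legendre functions. Its eigenvalue is

$$\chi(k)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)=2\int_0^\infty dv\,\frac{\cos kv-e^{-v}}{\sinh v},\qquad \gamma=\frac{1+ik}{2}.\tag{1}$$

Chang, Chen, Simmons-Duffin and Zhu [8] proposed matching hadronic measurements onto partonic "detectors" with the same Lorentz spin. Homrich, Simmons-Duffin and Zhou [9] applied this to the harmonic components of the density of massive particles. They obtained an evolution equation on the mass shell, and noted that higher orders require the Callan–Symanzik equation of the detectors. Theirs is the work closest to ours. A similar analysis of charge correlations is given in [10].

*Moments on the mass shell.* Put $E=m\cosh\eta$, and let $I_A(\eta,Q)$ be the invariant density per event, averaged over directions. Its harmonic components, and their inversion by the sine transform, are

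$$S_A(k,Q)=\int\frac{d^3p}{E}\,I_A\,\frac{\sin k\eta}{k\sinh\eta},\qquad I_A=\frac1{2\pi^2m^2}\int_0^\infty dk\,k^2S_A\,\frac{\sin k\eta}{k\sinh\eta}.\tag{2}$$

We take the spectrum smooth enough that $k^2S_A$ is absolutely integrable against powers of $\log k$.

*Hadronization.* We adopt the matching hypothesis of [8–10], keeping the BFKL detector:

$$S_A(k,Q)=c(k,\mu)\,C_A\,W_A(k,Q,\mu)+\text{power corrections}.\tag{3}$$

Here $C_A$ stands for $C_q$ or $C_g$. The unknown function $c$ depends on the hadron species but not on $Q$ or $A$. The factor $W_A$ is the $\overline{\rm MS}$-renormalized form of the partonic average, in $4-2\epsilon$ dimensions,

$$W_A^{\rm bare}=\frac1\sigma\int d\sigma\sum_{i<j}c_{ij}\,\Phi(w_{ij}),\qquad c_{ij}=-\frac{T_i\cdot T_j}{C_A},\tag{4}$$

$$\Phi(w)={}_2F_1(\gamma,1-\epsilon-\gamma;1-\epsilon;-w),\qquad w_{ij}=\cot^2(\theta_{ij}/2).$$

Up to normalization, this is Eq. (2) of [11] after a Pfaff transformation.

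Equation (3) is a covariant form of LPHD: each colour dipole contributes additively, with an arbitrary transverse momentum profile. It omits correlations of more than two colour charges. Like LPHD, it is an assumption.

*The two-loop anomalous dimension.* Chen, Ju, Yang, Zhang and Zhu [11] found

$$-\frac{d\log W_A}{d\log\mu}=\bar\alpha(\mu)\chi+\frac{\bar\alpha^2(\mu)}4\Big[\kappa-\frac bN\dot\chi\Big],\qquad \dot\chi\equiv\psi'(1-\gamma)-\frac{\pi^2}6 .\tag{5}$$

The function $\kappa$ is the one that occurs in the next-to-leading BFKL eigenvalue [12]. In our variable it reads

$$\begin{aligned}\kappa={}&\Big(\frac{67}9-\frac{\pi^2}3-\frac{10n_f}{9N}\Big)\chi+4\frac{d^2\chi}{dk^2}+6\zeta(3)+\frac{\pi^3}{\cosh(\pi k/2)}-4\phi\\&-\Big[3+\Big(1+\frac{n_f}{N^3}\Big)\Big(\frac34-\frac1{4(4+k^2)}\Big)\Big]\Omega ,\end{aligned}\tag{6}$$

$$\Omega=\frac{\pi^2\sinh(\pi k/2)}{k\cosh^2(\pi k/2)},\qquad \phi=2\int_0^\infty dv\,\frac{\cos kv}{\cosh v}\Big[\frac{\pi^2}6-{\rm Li}_2(e^{-2v})\Big].$$

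For the related renormalization of multiplicity detectors see [13].

Equation (5) alone does not give the evolution of a spectrum. It depends on the scheme, and it is complex for real $k$, whereas $S_A$ is real. One also needs the finite one-loop part of $W_A$. Matrix elements of this detector were computed in [8,11] in order to renormalize it, and we derive below the finite parts that we need. To our knowledge, the resulting predictions for the soft spectrum are new beyond their leading logarithms.

## 3 The invariant density in the soft limit

### 3.1 Corrections to the scaling law

Under hypothesis (3), the moments of every hadron species satisfy

$$\frac{d\log S_A}{d\log Q}=\bar\alpha\chi+\bar\alpha^2\chi_A+O(\bar\alpha^3),\qquad \chi_A=\frac\kappa4-\frac b{2N}s_A ,\tag{7}$$

$$\frac{S_g}{S_q}=\frac N{C_F}\Big[1+\bar\alpha\,(s_g-s_q)+O(\bar\alpha^2)\Big].\tag{8}$$

With $P=\pi^2/\cosh^2(\pi k/2)$ and $d_n=4/[(2n+1)^2+k^2]$, the coefficients are

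$$\begin{aligned}s_q={}&\frac{\chi^2-3P+\pi^2}4-\frac34\chi-d_1-\frac38\\&-\frac1{4N^2}\Big(P-\chi^2-3\chi+3d_0+d_1-\frac72-\frac{\pi^2}3\Big),\end{aligned}\tag{9}$$

$$\begin{aligned}s_g={}&-\frac P2+\frac{\pi^2}6-\frac{11}6\chi+\frac{11}{12}d_0+\frac54d_1+\frac56d_2-\frac{85}{36}\\&+\frac{n_f}{2N}\Big[\frac23(\chi-d_0)-\frac{d_1}2-\frac{11}6d_2+\frac{11}9-\frac{2d_0-3d_1+d_2}{6N^2}\Big].\end{aligned}\tag{10}$$

A spectrum measured at one energy $Q_1$ thus fixes the soft spectrum at any other large energy. One inserts into (2)

$$S_A(k,Q)=S_A(k,Q_1)\,e^{t_1\chi+t_2\chi_A},\qquad t_n=\int_{Q_1}^Q\frac{d\mu}\mu\,\bar\alpha^n(\mu),\tag{11}$$

with the two-loop running coupling.

For the density at zero momentum, define $\langle X\rangle=\int dk\,k^2S_qX\big/\int dk\,k^2S_q$. This average depends only on the shape of the measured $e^+e^-$ spectrum. Then

$$\frac{d\log I_0^q}{d\log Q}=\bar\alpha\langle\chi\rangle+\bar\alpha^2\langle\chi_q\rangle,\qquad \frac{I_0^g}{I_0^q}=\frac N{C_F}\Big[1+\bar\alpha\langle s_g-s_q\rangle\Big].\tag{12}$$

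The case closest to the picture of [1] is a spectrum that has, at $Q_1$, the bremsstrahlung shape $dn/dy\,d^2p_T\propto1/(m^2+p_T^2)$. All the averages can then be done. With $\ell=\log(Q/Q_1)$ and $\bar\alpha$ taken at $Q_1$,

$$\frac{I_0^q(Q)}{I_0^q(Q_1)}=1+\bar\alpha^2\Big[\frac{\pi^2}{12}\ell^2+B\,\ell\Big]+O(\bar\alpha^3),\qquad \frac{I_0^g(Q_1)}{I_0^q(Q_1)}=\frac N{C_F}\big[1+\bar\alpha(\bar s_g-\bar s_q)+O(\bar\alpha^2)\big],\tag{13}$$

where

$$B=2\zeta(3)-\frac{\pi^2}{12}-\Big(1+\frac{n_f}{N^3}\Big)\frac{\pi^2-3}{12}-\frac b{2N}\bar s_q ,\tag{14}$$

$$\bar s_q=\frac{\pi^2}3-\frac{19}8+\frac3{8N^2},\qquad \bar s_g=\frac{\pi^2}6-\frac{10}9+\frac{n_f}{2N}\Big[\frac{107}{36}-\frac{\pi^2}3-\frac{2\pi^2-15}{12N^2}\Big].\tag{15}$$

The $\ell^2$ term is a leading logarithm, implicit in the solution of [7].

For $N=3$ and $n_f=5$ one has $B\simeq-0.32$ and $\bar s_g-\bar s_q\simeq-0.72$. With $\alpha_s=0.118$, the ratio $9/4$ becomes about $2.07$.

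### 3.2 Colour flow at one loop

We now show that

$$W_A^{\rm bare}=1+\bar\alpha\Big[-\frac\chi{2\epsilon}-\frac{\dot\chi}2+\chi\log\frac Q\mu+s_A\Big]+O(\bar\alpha\epsilon,\bar\alpha^2).\tag{16}$$

A two-parton state has $w_{12}=0$ and weight one in (4). Virtual corrections therefore cancel against the normalization, and

$$W_A^{\rm bare}-1=\int dP_3\,\Big[\sum_{i<j}c_{ij}\Phi(w_{ij})-1\Big].\tag{17}$$

Let $x_i=2E_i/Q$, $y_i=1-x_i$ and $dP_3=\bar\alpha\,M\,dy_1dy_2$. The standard tree-level distributions [2,14] are listed below. Parton 3 is a gluon.

| Channel | $M$ | $c_{13}=c_{23}$ | $c_{12}$ |
|---|---|---|---|
| $\gamma^*\to q\bar qg$ | $\dfrac{C_F}{2N}\dfrac{x_1^2+x_2^2}{y_1y_2}$ | $\dfrac N{2C_F}$ | $-\dfrac1{2NC_F}$ |
| $F^2\to ggg$ | $\dfrac{1+y_1^4+y_2^4+y_3^4}{6y_1y_2y_3}$ | $\dfrac12$ | $\dfrac12$ |
| $F^2\to q\bar qg$ | $\dfrac{n_f}{2N}\dfrac{y_1^2+y_2^2}{y_3}$ | $\dfrac12$ | $-\dfrac1{2N^2}$ |

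At $\epsilon=0$ we have $\Phi(0)=1$ and $\Phi=O(w^{-1/2}\log w)$ for large $w$. The bracket in (17) thus vanishes as a power in every collinear limit, which expresses colour coherence. Only the soft divergence remains. We separate it by a cut $\delta\to0$ on the gluon energy fractions.

It is convenient to define

$$\rho=\frac1{1+w}=\sin^2\frac\theta2,\qquad \mathcal M[g]=\int_0^\infty\frac{dw}w\,(\Phi-\rho)\,g(w).$$

*Basic integrals.* The Mellin transform of the hypergeometric function gives

$$\mathcal M[w^j]=\Gamma(j)\left[\frac{\Gamma(\gamma-j)\Gamma(1-\epsilon-\gamma-j)\Gamma(1-\epsilon)}{\Gamma(\gamma)\Gamma(1-\epsilon-\gamma)\Gamma(1-\epsilon-j)}-\Gamma(1-j)\right].$$

Expanding in $j$, and using $\psi'(\gamma)+\psi'(1-\gamma)=P$, we find

$$\mathcal M[1]=\chi+\epsilon\dot\chi+O(\epsilon^2),\qquad \mathcal M[\log w]=\frac{\chi^2+P}2-\frac{\pi^2}6+O(\epsilon).\tag{18}$$

The other integrals are needed only at $\epsilon=0$, where $\Phi$ is the Legendre function $P_{-\gamma}(1+2w)$. Mehler's identity reads

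$$\int_0^\infty\frac{\Phi(w)\,dw}{1+w+w'}=\frac{\pi\,\Phi(w')}{\cosh(\pi k/2)}.\tag{19}$$

Integrating it against $dw'/(1+w')$ gives $\int dw\,\Phi\log(1+w)/w=P$. Hence

$$\mathcal M[\log(1+w)]=P-\frac{\pi^2}6.\tag{20}$$

Let $L_n(w)$ be the Legendre function of the second kind of degree $n$ and argument $1+2w$, so that $2L_0=\log(1+1/w)$. The operator $\partial_w\,w(1+w)\,\partial_w$ has eigenvalue $-(1+k^2)/4$ on $\Phi$ and $n(n+1)$ on $L_n$. Since $wL_n'\to-\frac12$ at the origin, Green's formula gives $\int dw\,2L_n\Phi=d_n$. Thus

$$\mathcal M[2wL_n]=d_n-\bar d_n,\qquad \bar d_n=\int_0^\infty dw\,2\rho L_n .\tag{21}$$

Direct integration gives $\bar d_0=\pi^2/6$ and $\bar d_1=2-\pi^2/6$. The Legendre recurrence then yields

$$\bar d_n+\bar d_{n-1}=\frac2{n^2},\qquad L_n-L_{n-1}=-\frac1n+\frac{2w}n\sum_{j=0}^{n-1}(2j+1)L_j .\tag{22}$$

*The soft region.* For both sources the integrand of (17) becomes, up to a factor $1+O(\epsilon^2)$,

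$$\bar\alpha\Big(\frac\mu{k_T}\Big)^{2\epsilon}\frac{dk_T}{k_T}\,\frac{dw}{2w}\,\big[\Phi(w)+\Phi(1/w)-1\big],\qquad k_T<\delta\,Q\,\frac{\sqrt w}{1+w}.$$

We integrate over $k_T$, and use $\rho(w)+\rho(1/w)=1$ and the symmetry $w\to1/w$. The result is

$$-\frac{\bar\alpha}{2\epsilon}\Big(\frac\mu{\delta\,Q}\Big)^{2\epsilon}\mathcal M\big[e^{-2\epsilon g_0}\big]=\bar\alpha\Big[-\frac\chi{2\epsilon}-\frac{\dot\chi}2+\chi\log\frac{\delta\,Q}\mu+\mathcal M[g_0]\Big]+O(\epsilon),\tag{23}$$

where $g_0=\frac12\log w-\log(1+w)$.

*The hard region: constant term.* Here we set $\epsilon=0$ and split $\Phi=\rho+(\Phi-\rho)$. Let $\bar\alpha\bar s_A$ be the integral (17) with $\Phi$ replaced by $\rho$. Three-body kinematics gives

$$1-\rho_{ij}=\frac{y_iy_j}{x_ix_j},\qquad \rho_{13}+\rho_{23}-1=\frac{y_1y_2}{x_3}\Big(\frac1{x_1}+\frac1{x_2}\Big),\qquad \sum_{i<j}\rho_{ij}-2=\sum_{i<j}\frac{y_1y_2y_3}{x_ix_j}.$$

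Together with $\rho_{ij}=y_l/(x_ix_j)$, where $l$ is the third parton, these identities cancel the singular denominators of $M$. The cut can then be removed. With $J_{ij}[g]=\int dy_1dy_2\,g/(x_ix_j)$,

$$\bar s_q=\frac12J_{13}[x_1^2+x_2^2]+\frac1{4N^2}J_{12}[x_1^2+x_2^2],$$

$$\bar s_g=\frac14J_{13}[1+y_1^4+y_2^4+y_3^4]-\frac{n_f}{2N}\Big(J_{13}[y_1^3+y_1y_2^2]+\frac1{2N^2}J_{12}[y_1^2+y_2^2]\Big).$$

For a given pair we use the variables $w=y_iy_j/y_l$ and $\tau=\frac12\log(y_ix_j/y_jx_i)$. They satisfy

$$\frac1{y_l}=1+2w+2\sqrt{w(1+w)}\cosh\tau,\qquad dy_1dy_2=y_l^2\,dw\,d\tau=y_1y_2y_3\frac{dw}w\,d\tau .$$

Heine's integral for the Legendre function becomes

$$\int_{-\infty}^\infty d\tau\,y_l^{n+1}=2L_n(w).\tag{24}$$

It follows that $J_{ij}[y_l^n]=\bar d_n$. Integrating first over $x_j$ gives $J_{ij}[y_i^n]=\sum_{r>n}r^{-2}$. The symmetry $1\leftrightarrow3$ gives $J_{13}[y_1y_2^2]=(\bar d_2-\bar d_3)/2$.

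The five $J$ integrals, in the order in which they appear, are therefore

$$\frac{2\pi^2}3-\frac{19}4,\qquad\frac32,\qquad\frac{2\pi^2}3-\frac{40}9,\qquad\frac{\pi^2}3-\frac{107}{36},\qquad\frac{\pi^2}3-\frac52 .$$

This proves (15).

*The hard region: remaining term.* The function $\Phi-\rho$ vanishes at $w=0$ and at $w=\infty$, so each pair can be integrated separately. We need the $\tau$ integral of $y_1y_2y_3M$.

The reflection $\tau\to-\tau$ exchanges $y_i$ and $y_j$, whose sum is $1-y_l$ and whose product is $wy_l$. All convergent terms therefore reduce to (24). The terms that feel the cut are

$$\int d\tau\,y_i^n=-\log\delta-\sum_{r=1}^{n-1}\frac1r\quad(n\ge1),\qquad \int d\tau=-2\log\delta+2L_0 ,$$

as follows from $|d\tau|=dy_i/(x_iy_i)$ at fixed $w$.

We also use $x_1^2+x_2^2=1+y_3^2-2y_1y_2$ and $y_1y_2y_3=wy_l^2$. In the next table, the factor collects $c_{ij}$, the constant in $M$ and the number of equivalent pairs.

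| Integrand | Pair | Factor | $\tau$ integral |
|---|---|---|---|
| $y_3(x_1^2+x_2^2)$ | 13 | $1/2$ | $-2\log\delta-\frac32-4wL_1$ |
| $y_3(x_1^2+x_2^2)$ | 12 | $-1/(4N^2)$ | $2L_0+2L_2-4wL_1$ |
| $1+y_1^4+y_2^4+y_3^4$ | 13 | $1/4$ | $-4\log\delta-\frac{11}3+2L_0+2L_3$ |
| $y_1y_2(y_1^2+y_2^2)$ | 13 | $n_f/(2N)$ | $L_0-3L_1+4L_2-2L_3-3w(L_1-L_2)$ |
| $y_1y_2(y_1^2+y_2^2)$ | 12 | $-n_f/(4N^3)$ | $2w(L_0-2L_1+L_2-2wL_1)$ |

For each source the cut contributes $-\chi\log\delta$, which cancels against (23). After reduction with (22), we obtain (16) with

$$s_A=\bar s_A+\mathcal M[G_A],\tag{25}$$

$$G_q=g_0-\frac34-2wL_1-\frac1{4N^2}\big[4L_0-3+2w(3L_0+L_1)\big],$$

$$\begin{aligned}G_g={}&g_0+L_0-\frac{11}6+\frac w6(11L_0+15L_1+10L_2)\\&+\frac{n_f}{2N}\Big[\frac23-\frac w3(4L_0+3L_1+11L_2)-\frac w{3N^2}(2L_0-3L_1+L_2)\Big].\end{aligned}$$

Equations (18) and (20) give

$$\mathcal M[g_0]=\frac{\chi^2-3P}4+\frac{\pi^2}{12},\qquad \mathcal M[L_0]=\frac{P-\chi^2}4 .$$

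Inserting these values and (21) into (25) yields (9) and (10).

### 3.3 Energy dependence

Minimal subtraction in (16), at $\mu=Q$, leaves $W_A=1+\bar\alpha(s_A-\dot\chi/2)$. In the ratio $S_g/S_q$ both $c$ and $\dot\chi$ drop out, which proves (8).

Since (3) is independent of $\mu$, the derivative $d\log c/d\log\mu$ equals the right side of (5). Setting $\mu=Q$ in (3) and differentiating, we get

$$\frac{d\log S_A}{d\log Q}=\bar\alpha\chi+\frac{\bar\alpha^2}4\Big[\kappa-\frac bN\dot\chi\Big]-\frac{b\,\bar\alpha^2}{2N}\Big[s_A-\frac{\dot\chi}2\Big].$$

The complex term $\dot\chi$ cancels, as the reality of $S_A$ requires. This proves (7). Equation (12) follows from (2) at $\eta=0$.

The correction is sizeable. For $N=3$ and $n_f=5$, the moment $S_q(0,Q)$ grows at the rate $\bar\alpha(2.77-8.6\,\bar\alpha)$. At the $Z$ mass this is about 35% below the leading term.

The correction does not restore scaling at very high energy. As $Q\to\infty$, $t_1$ diverges while $t_2$ stays finite. The function $\chi_q$ is continuous and bounded above, since it falls as $-\log^2k$. By (1), $\chi$ has a strict maximum at $k=0$, where $\chi=4\log2-\frac72\zeta(3)k^2+\dots$. Laplace's method applied to (2) and (11) gives, at fixed $\eta$,

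$$I_q(\eta,Q)\simeq\frac{S_q(0,Q_1)\,e^{t_2\chi_q(0)}\,16^{\,t_1}}{m^2\,[14\pi\zeta(3)\,t_1]^{3/2}}\;\frac\eta{\sinh\eta}.\tag{26}$$

The dependence on $t_1$ is the one found for heavy quarks in [7]. The weight defining $S_q(0,Q_1)$ is positive, so no non-zero spectrum obeying (11) has an energy-independent soft limit.

### 3.4 The bremsstrahlung shape

Put $f(w)=\langle\Phi(w)\rangle$. Term-by-term integration and analytic continuation show that the angular average of $\Phi(\sinh^2\eta\,\sin^2\theta)$ is

$${}_2F_1\big(\gamma,1-\gamma;\tfrac32;-\sinh^2\eta\big)=\frac{\sin k\eta}{k\sinh\eta}.$$

By (2), $I_q/I_0^q$ is then the angular average of $f(p_T^2/m^2)$. So $f$ is the transverse profile of a rapidity plateau that reproduces the measured spectrum. Averaging (18) and (25) over $k$ gives

$$\langle\chi\rangle=\int_0^\infty\frac{dw}w\,(f-\rho),\qquad \langle s_A\rangle=\bar s_A+\int_0^\infty\frac{dw}w\,(f-\rho)\,G_A .\tag{27}$$

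At first order, $I_0^q$ therefore falls with energy if the profile lies below $\rho$, and rises if it lies above.

The bremsstrahlung shape is $f=\rho$. Every $\mathcal M[g]$ then averages to zero. Hence $\langle\chi\rangle=0$ and $\langle s_A\rangle=\bar s_A$, while (18) and (20) give $\langle\chi^2\rangle=\langle P\rangle=\pi^2/6$.

It remains to average $\kappa$. For this shape $I_q/I_0^q=\eta/(\sinh\eta\cosh\eta)$. With $x=\pi k/2$, Eq. (2) gives

$$\langle X\rangle=\frac2\pi\int_0^\infty dx\,\frac{x\sinh x}{\cosh^2x}\,X,\qquad \langle\cos kv\rangle=\frac d{dv}\frac v{\cosh v}.$$

The first form gives at once $\langle\pi^3/\cosh x\rangle=\pi^2$ and $\langle\Omega\rangle=\pi^2/3$. Parseval's formula gives

$$\Big\langle\frac\Omega{4+k^2}\Big\rangle=\frac{\pi^4}4\int_0^\infty\frac{\sinh^2x\;dx}{(\pi^2+x^2)\cosh^4x}=\frac{\pi^2}6\int_0^\infty\frac{v\,e^{-2v}dv}{\sinh v}\Big(1-\frac{2v^2}{\pi^2}\Big)=4-\frac{\pi^2}3 .$$

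The second form, with (1), gives

$$\Big\langle4\frac{d^2\chi}{dk^2}\Big\rangle=-8\int_0^\infty dv\Big[\frac{v^2}{\sinh v\cosh v}-\frac{v^3}{\cosh^2v}\Big]=-8\Big(\frac78-\frac98\Big)\zeta(3)=2\zeta(3).$$

For $\phi$ we integrate by parts twice, setting $u=e^{-2v}$:

$$\langle\phi\rangle=-2\int_0^\infty dv\,\log(1-e^{-2v})\Big[1-\tanh v-\frac v{\cosh^2v}\Big]=-2\int_0^1\frac{u\log u}{1-u^2}\,du=\frac{\pi^2}{12}.$$

Collecting these terms in (6),

$$\langle\kappa\rangle=8\zeta(3)-\frac{\pi^2}3-\Big(1+\frac{n_f}{N^3}\Big)\Big(\frac{\pi^2}3-1\Big).$$

Thus $\langle\chi_q\rangle=B$. Expanding (11) to second order completes the derivation of (13) and (14).

### 3.5 Comparison with the MLLA

The MLLA provides an independent check. When $k$ is continued towards $\gamma=0$, the weight in (2) behaves as $E^{-2\gamma}$ and fast particles dominate. In this limit (6), (9) and (10) give

$$\kappa=-\frac2{\gamma^3}-\frac a{N\gamma^2}+O(\gamma^{-1}),\qquad s_q=-\frac1{2\gamma^2}-\frac3{4\gamma}+O(1),\qquad s_g=-\frac1{2\gamma^2}-\frac a{4N\gamma}+O(1).\tag{28}$$

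Here $a=11N/3+2n_f/(3N^2)$ is the standard MLLA constant, which governs the damping factor in [1].

For a moment with weight $E^{-2\gamma}$, and with $Y=\log Q$, the MLLA equation [2] reads

$$\partial_Y\Big[\Big(\partial_Y+2\gamma+\frac{a\bar\alpha}{2N}\Big)S\Big]=2\bar\alpha S .$$

Its solution with $\partial_Y\log S=O(\bar\alpha)$ is

$$\partial_Y\log S=\frac{\bar\alpha}\gamma-\bar\alpha^2\Big[\frac1{2\gamma^3}+\frac{a-b}{4N\gamma^2}+O(\gamma^{-1})\Big]+\dots$$

This agrees with (7) and (28).

The MLLA relation between the two kinds of jet [15] is

$$S_q=\frac{C_F}N\Big[1+\frac{a-3N}{4N}\,\partial_Y\Big]S_g .$$

It requires $s_q-s_g\simeq(a-3N)/(4N\gamma)$, again as in (28).

The MLLA therefore keeps the leading poles of our result at $\gamma=0$. The density at rest is an integral along ${\rm Re}\,\gamma=\frac12$, where these poles are not enhanced and the complete functions are needed.

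## 4 Conclusions

We have obtained the energy dependence of the soft hadron spectrum at next-to-leading logarithmic accuracy, together with the first correction to its proportionality to the colour charge. One measured $e^+e^-$ spectrum determines the soft spectra of quark and gluon jets at other energies, for each hadron species separately.

The scaling law of [1] is approximate. For a bremsstrahlung-shaped spectrum it holds at order $\alpha_s$ and is broken at order $\alpha_s^2$ by the amount (13). For other shapes the violation is given by (12) and (27).

The results rest on the matching hypothesis (3) and on the anomalous dimension of [11]. They omit power corrections, which may be large at the lowest energies considered in [1]. We have not compared them with data. The moments (2) of identified hadrons at two energies would test (7) directly.
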